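# Scalar minimum-bandwidth regenerating codes over every finite field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rashmi, Shah, Kumar and Ramchandran constructed exact-repair minimum-bandwidth regenerating (MBR) codes with $d=n-1$ and $\beta=1$ over fields of size about $n^2/2$. Later work reduced the field size to about $n$. We show that for large $n$ these codes exist over every finite field, including $\mathbb F_2$, whenever $k\le n/(3\log n\log\log n)$. For $k\le n/(2\log^2 n)$ the construction is deterministic and runs in polynomial time. The same results hold for $d=n-2$, whereas $d\le n-3$ and $k\ge2$ force an alphabet of size greater than $n/2$. As a consequence, Singleton-optimal binary codes over complete graphs exist for every fixed number of node erasures and all large lengths. The existence of an infinite family was open even for three erasures.

## 1. Introduction

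Logarithms without a subscript are to base 2. Let $1\le k\le d\le n-1$ and
$$B=kd-\binom k2 .$$
A *scalar $(n,k,d)$ MBR code* encodes a file of $B$ symbols on $n$ nodes, each storing $d$ symbols, so that:

* any $k$ nodes determine the file;
* the content of any node can be recomputed exactly from any $d$ other nodes, each of which sends one symbol ($\beta=1$).

This value of $B$ meets the cut-set bound [2] with equality. The code is *repair-by-transfer* if the helpers send stored symbols and the replacement node simply stores them.

A code over $\mathbb F_{2^t}$ can be read as a binary code with $\beta=t$. The field size at $\beta=1$ therefore measures the smallest unit of data on which optimal repair is possible.

### Previous results

The main construction of [1] is a repair-by-transfer code with $d=n-1$. It places the symbols of a $[\binom n2,B]$ MDS code on the edges of $K_n$ and uses a field of size about $\binom n2$.

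The product-matrix codes of Rashmi, Shah and Kumar [3] cover all $(n,k,d)$ with field size $O(n)$. Lin and Chung [5] used skew-symmetric matrices to obtain repair-by-transfer codes for all $q\ge n-1$. Krishnan and Kumar [6] gave another such construction with field size $O(n)$.

Binary scalar codes were known for special parameters, notably $d=n-1$ with $k\ge n-2$ [1], and $d=n-2$ with $k\ge n-3$ [6]. Raviv's codes [7] work over any field but meet the cut-set bound only asymptotically. To my knowledge, for each fixed $k\ge3$, every previous scalar construction needs $q=\Omega(n)$.

A closely related problem was introduced by Yohananov and Yaakobi [8]. A *code over graphs* labels the edges and loops of the complete graph on $n$ vertices, and a node erasure erases all labels at a vertex. Correcting $\rho$ node erasures requires redundancy at least $\rho n-\binom\rho2$. Codes attaining this bound are called *optimal*.

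Optimal codes are known for $q\ge n-1$, and over $\mathbb F_2$ for $\rho=2$ and prime $n$ [8, 9]. For $\rho=3$, the binary codes of [9] have one extra bit. The strongest binary results I know of are those of Zabokritskiy [10]:

* for $\rho=3$, one extra bit at infinitely many prime lengths, and optimal codes at $n=6,8,10,12$;
* for $2\le\rho\le(n+1)/2$, an excess of $\binom{\rho-1}2$ bits when 2 is primitive modulo the prime $n$;
* for fixed $\rho$ and general $n$, an excess of at most $\rho\log n+O(1)$ bits.

The existence of an infinite optimal binary family for $\rho=3$ is stated as open in [10].

### New results

**Theorem 1.** Let $q$ be a prime power, let $1\le k\le n$, and let $m\ge2$ be an integer with $q^m>n$. Suppose that either

$$\text{(a)}\quad n\ge k(m+1)(m+11),\qquad\text{or}\qquad\text{(b)}\quad n\ge k(m+1)\Bigl(16+2\log_q\frac{en}{k}\Bigr).$$

Then a linear scalar $(n,k,d)$ MBR code over $\mathbb F_q$ exists for both $d=n-1$ and $d=n-2$. For $d=n-1$ it is repair-by-transfer. Under (a), a generator matrix can be computed deterministically in time polynomial in $n$ and $q$.

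**Corollary 2.** Let $d\in\{n-1,n-2\}$.

1. For all sufficiently large $n$, the codes of Theorem 1 exist over every finite field when $k\le n/(3\log n\log\log n)$. The deterministic construction applies when $k\le n/(2\log^2n)$.
2. For each fixed $m\ge2$ and all sufficiently large $n$, they exist over every finite field of size greater than $n^{1/m}$ when $k\le n/(17(m+1))$.

**Corollary 3.** For all sufficiently large $n$ and all $\rho\le n/(3\log n\log\log n)$, there is an optimal linear $\rho$-node-erasure-correcting code on $n$ vertices over every finite field. For $\rho=3$, optimal binary codes can be constructed in polynomial time for every $n\ge692$.

The following proposition shows that the restriction on $d$ is sharp and that some restriction on $k$ is needed. It follows quickly from known structural facts.

**Proposition 4.**

1. If $2\le k\le d\le n-3$, every scalar MBR code, linear or not, has alphabet size $q\ge(n+1)/2$.
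2. If $d=n-1$ and $2\le k\le n-3$, every linear scalar MBR code has $q^{\,n-k-1}>(k+2)/2$.

Thus, for large $n$ and $2\le k\le n/(3\log n\log\log n)$, **a binary scalar $(n,k,d)$ MBR code exists if and only if $d\ge n-2$.**

Theorem 1 does not cover $k>n/39$. It also leaves open whether a field of constant size suffices when $k$ is proportional to $n$.

### Idea of the proof

We need exactly $B$ linear checks that detect every nonzero alternating form supported on $k$ vertices. Reed–Solomon checks over an extension $L$ of degree $m+1$ detect these forms, but each check costs $m+1$ base-field symbols.

To avoid this waste, we apply those checks only to a small subproblem, and we pack $m+1$ copies of that subproblem into one $L$-valued form. The $m$ extra copies leave one symmetric $k\times k$ matrix undetermined, with entries in an extension $K$ of degree $m$. Reed–Solomon checks over $K$ determine this matrix without waste. A rank-metric code handles the remaining unknowns.

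## 2. Reduction to alternating forms

The use of alternating matrices for these codes goes back to [5].

Write $\mathbb F=\mathbb F_q$ and view $\mathbb F^n$ as the space of functions on $[n]$. Put
$$\mathcal U=\mathbb F^n\quad\text{if }d=n-1,\qquad \mathcal U=\Bigl\{f:\sum_c f(c)=0\Bigr\}\quad\text{if }d=n-2 .$$
Then $\dim\mathcal U=d+1$, and any $d+1$ of the evaluation functionals $\varepsilon_c:f\mapsto f(c)$ form a basis of $\mathcal U^*$.

Let $\mathcal M$ be the space of alternating bilinear forms on $\mathcal U$. For $\phi,\psi\in\mathcal U^*$, write $(\phi\wedge\psi)(f,g)=\phi(f)\psi(g)-\phi(g)\psi(f)$. For a $k$-set $S\subseteq[n]$, put
$$\mathcal M_S=\sum_{s\in S}\varepsilon_s\wedge\mathcal U^* .$$
Extend $S$ to a set of $d+1$ points. The forms $\varepsilon_c\wedge\varepsilon_{c'}$, taken over the pairs $c<c'$ in this set that meet $S$, are a basis of $\mathcal M_S$. Hence $\dim\mathcal M_S=B$.

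**Lemma 5.** Suppose a linear map $\Phi:\mathcal M\to\mathbb F^B$ is injective on $\mathcal M_S$ for every $k$-set $S$. Then there is a linear scalar $(n,k,d)$ MBR code over $\mathbb F$. It is repair-by-transfer if $d=n-1$.

*Proof.* For a file $u\in\mathbb F^B$ and $c<c'$, define
$$y_{cc'}=y_{c'c}=u\cdot\Phi(\varepsilon_c\wedge\varepsilon_{c'}).$$
For fixed $c$, any $d$ of the forms $\varepsilon_c\wedge\varepsilon_{c'}$ with $c'\ne c$ are a basis of $\varepsilon_c\wedge\mathcal U^*$. So any $d$ of the $n-1$ symbols $y_{cc'}$ determine all of them. Node $c$ stores a fixed choice of $d$ of these symbols.

To repair $c$, each helper $c'$ sends $y_{cc'}$, which it can compute from its own content. When $d=n-1$, this symbol is stored at both nodes.

The nodes of a $k$-set $S$ determine $u\cdot\Phi(M)$ for every $M\in\mathcal M_S$. Since $\Phi(\mathcal M_S)=\mathbb F^B$, they determine $u$. ∎

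**Conventions.** Let $E$ be an extension of $\mathbb F$ with a fixed basis $(b_t)$. The *components* of a vector or function $g$ with entries in $E$ are the $\mathbb F$-valued $g_t$ with $g=\sum_t b_tg_t$. We extend linear and bilinear maps over $\mathbb F$ to $E$ by extension of scalars, keeping the same names. A linear map defined over $\mathbb F$ kills $g$ if and only if it kills every component of $g$.

Once $S$ is fixed, $\bar f$ denotes the restriction of $f$ to $S$. The members of $\mathcal M_S$ are exactly the forms
$$M_w(f,g)=\bar f\cdot w(g)-\bar g\cdot w(f), \tag{1}$$
where $w:\mathcal U\to\mathbb F^S$ is linear.

We need two standard facts. The first describes the ambiguity in $w$, and is familiar from Kalai's hyperconnectivity [11].

**Lemma 6.** Let $E$ be any field, $U\subseteq E^n$ a subspace, and $w:U\to E^S$ a linear map. Define $M_w$ on $U$ by (1). Suppose $u_1,\dots,u_k\in U$ restrict to a basis of $E^S$. The following are equivalent:

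1. $M_w=0$ on $U$.
2. $M_w(f,u_j)=0$ for all $f\in U$ and all $j$.
3. There is a symmetric matrix $\gamma\in E^{S\times S}$ with $w(f)=\gamma\bar f$ for all $f\in U$.

*Proof.* The implications $3\Rightarrow1\Rightarrow2$ are immediate. Assume 2, and define $\gamma$ by $\gamma\bar u_j=w(u_j)$. The equations $M_w(u_i,u_j)=0$ say that $\gamma$ is symmetric. Then
$$0=M_w(f,u_j)=\bar u_j\cdot(\gamma\bar f-w(f))$$
for all $j$, so $w(f)=\gamma\bar f$. ∎

The second fact is the existence of maximum rank distance codes, due to Delsarte and Gabidulin [12, 13].

**Lemma 7.** If $k\le h\le N$, there is a linear map $\Gamma:\mathbb F^{h\times N}\to\mathbb F^{kN}$ whose kernel contains no nonzero matrix of rank at most $k$.

*Proof.* Identify the rows of a matrix with elements $y_1,\dots,y_h\in\mathbb F_{q^N}$. Fix $\mathbb F$-independent $\theta_1,\dots,\theta_h\in\mathbb F_{q^N}$, and let $\Gamma$ output $\sum_a y_a\theta_a^{q^j}$ for $0\le j<k$.

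Suppose the matrix has rank $t$ with $1\le t\le k$. Write $y_a=\sum_{i=1}^t p_{ai}\eta_i$, where $(p_{ai})\in\mathbb F^{h\times t}$ has rank $t$ and the $\eta_i$ are nonzero. The elements $\tau_i=\sum_ap_{ai}\theta_a$ are $\mathbb F$-independent, and the outputs of $\Gamma$ are $\sum_i\eta_i\tau_i^{q^j}$. The $t\times t$ Moore matrix $(\tau_i^{q^j})$, with $0\le j<t$, is invertible. Hence some output is nonzero. ∎

## 3. Auxiliary functions

Put $K=\mathbb F_{q^m}$ and $L=\mathbb F_{q^{m+1}}$. Since $q^m>n$, we can fix injections
$$x:[n]\to K^\times,\qquad z:[n]\to L^\times .$$

### 3.1 Choosing multipliers

**Lemma 8.** Let $E/\mathbb F$ have degree $\delta\ge2$, let $t\ge1$, and let $y:A\to E^\times$ be injective. For $\mu:A\to E^\times$, put
$$r_c=\mu(c)\,\bigl(1,y(c),\dots,y(c)^{t-1}\bigr)\in E^t\qquad(c\in A).$$

1. If $|A|\ge t+1$, then $\mu$ can be chosen with $\sum_c r_c=0$. Its nonzero values outside any given $t+1$ points may be prescribed arbitrarily.
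2. Suppose vectors $v_c$, $c\in A$, span $\mathbb F^a$, where $a\ge0$, and $|A|\ge a+\delta t+t+1$. Then $\mu$ can be chosen so that $\sum_cr_c=0$ and the vectors $(v_c,r_c)$ span $\mathbb F^a\oplus E^t$ over $\mathbb F$.

*Proof.* (1) The $t+1$ free values must satisfy a $t\times(t+1)$ Vandermonde system. Any $t$ of its columns are independent, so its solutions form an affine line whose direction has no zero coordinate. At most $t+1$ points of this line have a zero coordinate, and $|E|>|A|\ge t+1$.

(2) First select $a$ points whose vectors $v_c$ form a basis, and set $\mu=1$ on them. We select further points one at a time, keeping the selected vectors $(v_c,r_c)$ independent.

Suppose fewer than $a+\delta t$ points have been selected. Take a nonzero $\mathbb F$-linear functional vanishing on their vectors. Its value on $(v_c,r_c)$ has the form
$$\ell(v_c)+\operatorname{Tr}_{E/\mathbb F}\bigl(\mu(c)\,p(y(c))\bigr),$$
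where $\ell$ is linear and $p$ is a polynomial over $E$ of degree less than $t$. We have $p\ne0$, since otherwise $\ell$ would vanish on a basis and the functional would be zero.

More than $t$ points are unselected, so one of them has $p(y(c))\ne0$. Since $\delta\ge2$, the trace takes both values 0 and 1 on $E^\times$. We can therefore choose $\mu(c)\ne0$ so that the displayed value is nonzero, and we select $c$.

Once $a+\delta t$ points are selected, at least $t+1$ remain. Apply part 1. ∎

### 3.2 A seed matrix

A *seed* consists of a matrix $H\in\mathbb F^{h\times n}$ and a partition $[n]=A_0\cup\dots\cup A_m$ such that:

* **(S1)** $k\le h\le2k(m+1)$, and any $k$ columns of $H$ are independent.
* **(S2)** For each $i$, the columns indexed by $A_i$ span $\mathbb F^h$ and sum to zero.
* **(S3)** $|A_i|\ge2k+1$ for all $i$, and $|A_i|\ge h+3k(m+1)+1$ for $i=0,1,2$.

**Lemma 9.** Under either hypothesis of Theorem 1, a seed exists.

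*Proof.* Assume (a), and put $h=km$. Since
$$(m+1)(km+k+1)+9k(m+1)\le k(m+1)(m+11)\le n,$$
there is a partition satisfying (S3) in which every class has at least $km+k+1$ points. Apply Lemma 8(2) on each class, with $E=K$, $y=x$, $t=k$ and $a=0$. Use the resulting vectors $r_c\in K^k\cong\mathbb F^{km}$ as the columns of $H$. This gives (S2). Any $k$ of these vectors are independent over $K$ by the Vandermonde determinant, and hence over $\mathbb F$. This gives (S1).

Now assume (b). We use a Gilbert–Varshamov argument. Put
$$h=k+1+\Bigl\lceil\log_q\binom nk\Bigr\rceil .$$
Then $h\le k+1+km\le2k(m+1)$. Using $\binom nk\le(en/k)^k$, we also get
$$(m+1)(2h+1+9k)\le(m+1)\Bigl(11k+5+2k\log_q\frac{en}k\Bigr)\le n .$$
So there is a partition satisfying (S3) in which every class has at least $2h+1$ points.

Choose the columns uniformly at random, subject to summing to zero in each class. Any set of columns that does not contain a whole class consists of independent uniform random vectors.

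A given set of $k$ columns is therefore linearly dependent with probability less than $q^{k-h}$. The probability that some such set is dependent is less than $\binom nkq^{k-h}\le1/2$.

A union bound over nonzero functionals shows that $2h$ uniform vectors fail to span $\mathbb F^h$ with probability at most $q^hq^{-2h}$. Since $q^h\ge4\binom nk\ge4n$, some class fails to span with probability at most $(m+1)q^{-h}\le1/4$. Hence a seed exists. ∎

### 3.3 A decomposition of $\mathcal U$

Fix a seed, and let $f_1,\dots,f_h$ be the rows of $H$. We choose $\nu:[n]\to L^\times$ and $\mu:[n]\to K^\times$ and define the functions
$$\zeta_j=\nu z^j\quad(0\le j<k),\qquad \xi_j=\mu x^j\quad(0\le j<2k).$$
All products of functions are pointwise.

On each of $A_0,A_1,A_2$, apply Lemma 8(2) twice.

* To choose $\nu$, take $E=L$, $y=z$, $t=k$ and $a=h$, with $v_c$ the column $H_c$.
* To choose $\mu$, take $E=K$, $y=x$, $t=2k$ and $a=h+k(m+1)$, with $v_c=(H_c,\zeta_0(c),\dots,\zeta_{k-1}(c))$.

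The second application needs $h+k(m+1)+2km+2k+1=h+3k(m+1)+1$ points, and the first needs fewer. Both are allowed by (S3). On each remaining class, choose $\nu$ and $\mu$ by Lemma 8(1).

Let $V$ be the $\mathbb F$-span of the $f_a$. Let $X$ and $Z$ be the $\mathbb F$-spans of the components of the $\xi_j$ and of the $\zeta_j$, respectively. Our choices give:

* **(P1)** The sum $W=V\oplus X\oplus Z$ is direct, with summands of dimensions $h$, $2km$ and $k(m+1)$. Restriction of $W$ to each of $A_0,A_1,A_2$ is injective.
* **(P2)** Every function in $W$ sums to zero on every $A_i$.

Let $b_1,\dots,b_m$ be the fixed basis of $K/\mathbb F$. Define $\lambda:[n]\to K^\times$ by
$$\lambda=b_1+b_2\ \text{ on }A_0,\qquad \lambda=b_t\ \text{ on }A_t\quad(1\le t\le m).$$
Its components are
$$\chi_1=1_{A_0\cup A_1},\qquad\chi_2=1_{A_0\cup A_2},\qquad\chi_t=1_{A_t}\quad(t\ge3).$$
For a subspace $U\subseteq W$, put $U^\lambda=\chi_1U+\dots+\chi_mU$. This is the span of the components of the functions $\lambda u$ with $u\in U$. By (P2), both $W$ and $W^\lambda$ lie in $\mathcal U$.

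**Lemma 10.** $W\cap W^\lambda=0$ and $\dim V^\lambda=mh$.

*Proof.* Suppose $g=\sum_t\chi_tu_t$ with $g,u_t\in W$. Then $g=u_1$ on $A_1$, $g=u_2$ on $A_2$, and $g=u_1+u_2$ on $A_0$. By (P1), all three identities hold on $[n]$. Thus $g=g+g$, and so $g=0$.

Next suppose $\sum_t\chi_tu_t=0$ with $u_t\in V$. Then $u_t$ vanishes on $A_t$, so $u_t=0$ by (S2). ∎

Extend $W^\lambda$ to a complement of $W$ in $\mathcal U$, and write this complement as $V^\lambda\oplus Y$. Then
$$\mathcal U=V\oplus X\oplus Z\oplus V^\lambda\oplus Y,\qquad W^\lambda\subseteq V^\lambda\oplus Y. \tag{2}$$
Put
$$N=\dim Y+2km=d+1-(m+1)(h+k). \tag{3}$$
By (S2), every class has at least $h+1$ points. With (S3), this gives $n\ge(m+1)(h+1+9k)$. Hence $N\ge8k(m+1)\ge h$, and Lemma 7 provides a map $\Gamma$ for these values of $k,h,N$.

## 4. The construction

Fix an $\mathbb F$-linear injection $\iota:K\to L$ such that
$$L=\mathbb F\oplus\iota(K).$$
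For $M\in\mathcal M$, define
$$\widetilde M(f,g)=M(f,g)+\iota\bigl(M(\lambda f,\lambda g)\bigr)\qquad(f,g\in W). \tag{4}$$
This is an alternating $\mathbb F$-bilinear map $W\times W\to L$. Extend it $L$-bilinearly to $L\otimes W\subseteq L^n$, which contains the $\zeta_j$.

Define $\Phi(M)$ to consist of three lists.

**(I)** The elements of $L$
$$\widetilde M(f_a,\zeta_j)\quad(1\le a\le h,\ 0\le j<k),\qquad \widetilde M(\zeta_i,\zeta_j)\quad(0\le i<j<k).$$

**(II)** The vector $\Gamma(R(M))$. Here $R(M)\in\mathbb F^{h\times N}$ has the following columns:

* $(M(f_a,g))_{a=1}^h$, for each $g$ in a fixed basis of $Y$;
* the $m$ components of $(M(f_a,\xi_i))_{a=1}^h$, for $0\le i<k$;
* the $m$ components of $(M(\lambda f_a,\xi_j))_{a=1}^h$, for $k\le j<2k$.

**(III)** The $\binom{k+1}2$ elements of $K$
$$M(\xi_i,\xi_j)\qquad(0\le i<k\le j\le i+k).$$

Each entry is $\mathbb F$-linear in $M$. By (3) and the identity $k^2-\binom k2=\binom{k+1}2$, the total number of $\mathbb F$-coordinates is
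$$(m+1)\Bigl(hk+\binom k2\Bigr)+kN+m\binom{k+1}2=k(d+1)-\binom{k+1}2=B .$$
So $\Phi$ is a linear map $\mathcal M\to\mathbb F^B$.

## 5. Proof of Theorem 1

Fix a $k$-set $S$, and let $M=M_w\in\mathcal M_S$ satisfy $\Phi(M)=0$. By Lemma 5, it suffices to prove $M=0$.

Let $H_S$ be the $h\times k$ submatrix of $H$ on the columns in $S$. By (S1) it has rank $k$, so the $\bar f_a$ span $\mathbb F^S$. Let $\Lambda$ be the invertible diagonal matrix with entries $\lambda(s)$, $s\in S$.

**Step 1: the checks (I).** Define an $\mathbb F$-linear map $\widetilde w:W\to L^S$ by
$$\widetilde w(g)=w(g)+\iota\bigl(\Lambda\,w(\lambda g)\bigr), \tag{5}$$
where $\iota$ acts on each coordinate. For $f,g\in W$, equation (1) gives
$$M(\lambda f,\lambda g)=\bar f\cdot\Lambda w(\lambda g)-\bar g\cdot\Lambda w(\lambda f).$$
The vectors $\bar f$ and $\bar g$ have entries in $\mathbb F$, and $\iota$ is $\mathbb F$-linear. Therefore
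$$\widetilde M(f,g)=\bar f\cdot\widetilde w(g)-\bar g\cdot\widetilde w(f). \tag{6}$$
After extending $\widetilde w$ $L$-linearly, (6) holds on all of $L\otimes W$. This derivation is valid for every $w$ that represents $M$.

The vectors $\bar\zeta_0,\dots,\bar\zeta_{k-1}$ form a basis of $L^S$, by the Vandermonde determinant. Apply Lemma 6 to $\widetilde w$ on the $L$-span of the $f_a$ and the $\zeta_j$. The vanishing of (I) gives condition 2 of that lemma, so $\widetilde M$ vanishes on this span. In particular, $\widetilde M(f_a,f_{a'})=0$ for all $a,a'$. Since $L=\mathbb F\oplus\iota(K)$ and $\iota$ is injective, (4) yields
$$M(f_a,f_{a'})=0\quad\text{and}\quad M(\lambda f_a,\lambda f_{a'})=0\qquad\text{for all }a,a'. \tag{7}$$

By the first part of (7) and Lemma 6, there is a symmetric $\gamma_0\in\mathbb F^{S\times S}$ with $w(f)=\gamma_0\bar f$ on $V$. Replace $w$ on all of $\mathcal U$ by $f\mapsto w(f)-\gamma_0\bar f$, and redefine $\widetilde w$ by (5). This does not change $M$, and now
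$$w(V)=0. \tag{8}$$

The restrictions $\Lambda\bar f_a$ of the functions $\lambda f_a$ span $K^S$. Apply Lemma 6 over $K$ to the span of the $\lambda f_a$, using the second part of (7). We obtain a symmetric $\gamma\in K^{S\times S}$ with
$$w(\lambda f_a)=\gamma\Lambda\bar f_a\qquad\text{for all }a. \tag{9}$$

**Step 2: the checks (II).** By (1), (8), (9) and the symmetry of $\gamma$,
$$\begin{aligned}
(M(f_a,g))_a&=H_S\,w(g),\\
(M(f_a,\xi_i))_a&=H_S\,w(\xi_i),\\
(M(\lambda f_a,\xi_j))_a&=H_S\,\Lambda\bigl(w(\xi_j)-\gamma\bar\xi_j\bigr).
\end{aligned}$$
Since $H_S$ has entries in $\mathbb F$, every component of each of these vectors lies in the column space of $H_S$. Thus $R(M)$ has rank at most $k$. As $\Gamma(R(M))=0$, Lemma 7 gives $R(M)=0$. Both $H_S$ and $\Lambda$ are injective, so
$$w(Y)=0,\qquad w(\xi_i)=0\quad(0\le i<k),\qquad w(\xi_j)=\gamma\bar\xi_j\quad(k\le j<2k). \tag{10}$$

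**Step 3: the checks (III).** By (1) and (10), the vanishing of (III) says that
$$\bar\xi_i\cdot\gamma\bar\xi_j=0\qquad(0\le i<k\le j\le i+k). \tag{11}$$
We prove $\gamma\bar\xi_i=0$ by descending induction on $i=k-1,\dots,0$. Consider
$$\bar\xi_j\cdot\gamma\bar\xi_i=\bar\xi_i\cdot\gamma\bar\xi_j\qquad(i+1\le j\le i+k).$$
This is zero for $j<k$ by the induction hypothesis, and for $j\ge k$ by (11). The vectors $\bar\xi_{i+1},\dots,\bar\xi_{i+k}$ form a basis of $K^S$, because the $x(s)$ are distinct and nonzero and the $\mu(s)$ are nonzero. Hence $\gamma\bar\xi_i=0$.

The vectors $\bar\xi_0,\dots,\bar\xi_{k-1}$ also form a basis, so $\gamma=0$. Taking components in (9) and (10), and using (8), we conclude that
$$w\ \text{ vanishes on }\ V\oplus X\oplus V^\lambda\oplus Y. \tag{12}$$

**Step 4: the checks (I) again.** By (2) and (12), $w$ vanishes on $W^\lambda$. So $w(\lambda g)=0$ for every $g\in W$, and (5) gives $\widetilde w=w$ on $W$. By (6), (8) and the vanishing of (I),
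$$0=\bigl(\widetilde M(f_a,\zeta_j)\bigr)_a=H_S\,w(\zeta_j)\qquad(0\le j<k).$$
Thus $w(\zeta_j)=0$ for every $j$, and so $w(Z)=0$. Together with (2) and (12), this gives $w=0$. Hence $M=0$, as required.

**Running time under (a).** The extensions used have degrees $m$, $m+1$ and $N$, all at most $n$. They can be constructed deterministically in time polynomial in $n$ and $q$ by Shoup's algorithm [14]. Each selection in Lemma 8(2) requires solving a linear system, scanning at most $n$ points and trying two multipliers. Lemma 8(1) requires trying at most $t+2$ points of a line. The remaining steps, including the computation of the vectors $\Phi(\varepsilon_c\wedge\varepsilon_{c'})$, are field arithmetic and linear algebra in polynomial dimension. ∎

## 6. Proofs of the corollaries

*Proof of Corollary 2.* (1) Take $m=\lfloor\log n\rfloor+1$, so that $q^m>n$ for every $q$. The right side of (b) is largest for $q=2$ and is increasing in $k\in(0,n]$. At $q=2$ and $k=n/(3\log n\log\log n)$, it equals $(2/3+o(1))n$. At $k=n/(2\log^2n)$, the right side of (a) equals $(1/2+o(1))n$.

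(2) Since $k\ln(en/k)\le n$, the right side of (b) is at most
$$\frac{16}{17}\,n+\frac{2(m+1)}{\ln q}\,n .$$
This is at most $n$ for large $n$, because $\ln q>(\ln n)/m$. ∎

*Proof of Corollary 3.* Use the map $\Phi$ for $n+1$ nodes, with $k=\rho$ and $d=n$. It exists in the stated range by the proof of Corollary 2(1).

Form a parity-check matrix with column $\Phi(\varepsilon_c\wedge\varepsilon_{c'})$ for the edge $\{c,c'\}$, where $c<c'\le n$, and column $\Phi(\varepsilon_c\wedge\varepsilon_{n+1})$ for the loop at $c$. It has $\rho n-\binom\rho2$ rows. For each $\rho$-set $S\subseteq[n]$, the erased columns are the images of a basis of $\mathcal M_S$, so they are independent. The code therefore corrects $\rho$ node erasures and is optimal.

For $\rho=3$ and $q=2$, take $m=\lfloor\log(n+1)\rfloor+1$. If $693\le n+1\le1023$, then $m=10$, and (a) holds because $3\cdot11\cdot21=693$. If $m\ge11$, then $3(m+1)(m+11)\le2^{m-1}\le n+1$, so (a) holds again. ∎

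## 7. Proof of Proposition 4

**Part 1.** The entropy identities used here are standard; see [4]. Let the file be uniform, let $C_c$ be the content of node $c$, and let $\mathsf H$ denote entropy to base $q$.

Take distinct nodes $c_1,\dots,c_k$. Repairing $c_t$ from a helper set that contains $c_1,\dots,c_{t-1}$ shows that
$$\mathsf H(C_{c_t}\mid C_{c_1},\dots,C_{c_{t-1}})\le d-t+1 .$$
Summed over $t$, both sides equal $B$, so every inequality is tight. The cases $t=1,2$ give $\mathsf H(C_c)=d$ and $I(C_c;C_{c'})=1$ for all $c\ne c'$.

Let $T_c^D$ be the symbol sent by $c$ when node $n$ is repaired from the helper set $D$. These $d$ symbols determine $C_n$, which has entropy $d$. They are therefore jointly uniform, and they are functions of $C_n$.

If $c$ lies in two helper sets $D$ and $D'$, then $(T_c^D,T_c^{D'})$ is a function of $C_c$ and also a function of $C_n$. Its entropy is at most $I(C_c;C_n)=1$, so each of the two symbols determines the other. For each $c<n$, fix one such symbol $T_c$.

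Now $(T_1,\dots,T_{n-1})$ is a function of $C_n$, and any $d$ of its coordinates are jointly uniform. Its $q^d$ values form an orthogonal array of index one, strength $d$ and length $n-1$.

Bush's bounds [15] state that an orthogonal array of index one and strength $d\ge2$ over $q$ symbols has length at most $q+d-1$, and has length at most $d+1$ if $q\le d$. Since $n-1\ge d+2$, we obtain $q\ge n-d$ and $q\ge d+1$. Adding these gives $2q\ge n+1$.

**Part 2.** This extends the counting bound of [8], which corresponds to the case $n-k=3$.

By the uniqueness theorem of [1, Theorem 4], after a change of basis in each node, the code has one symbol on each edge of $K_n$, and each node stores the symbols on its incident edges. Put $r=n-k$. The edge code has redundancy $\binom n2-B=\binom r2$. The edges meeting any $k$ nodes form an information set. Hence the parity-check columns on every $r$-clique form a basis of $\mathbb F^{\binom r2}$.

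Fix a set $T$ of $r-2$ vertices, and take the quotient by the span of the columns inside $T$. This quotient has dimension $2r-3$. For each of the $k+2$ vertices $c\notin T$, the edges from $c$ to $T$ span a subspace of dimension $r-2$ in the quotient. Any two of these subspaces meet only in zero, because $T\cup\{c,c'\}$ is an $r$-clique. Therefore
$$(k+2)(q^{r-2}-1)\le q^{2r-3}-1 .$$
Since $r\ge3$, we have $q^{r-2}-1\ge q^{r-2}/2$, and so $k+2<2q^{r-1}$. ∎
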